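\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cG{\mathcal G}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\title[Blow-up rates for $N$ membranes]{Exact blow-up rates in the multiple membrane problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that at every free boundary point of the multiple membrane problem in the plane, the rescalings converge either at a power rate, or exactly at the rate $1/|\log r|$ with a unique second blow-up. The logarithmic rate requires three membranes of the blow-up to coincide on a half-plane, and it is attained for every $N\ge3$. The same alternative holds at regular intersection points in all dimensions.
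\end{abstract}

\maketitle

\section{Introduction}

The $N$-membrane problem models $N$ elastic membranes which are pushed against one another and are not allowed to cross. Their heights ${\bf u}=(u_1,\dots,u_N)$ over a domain $\Omega\subset\R^d$ minimize
$$\int_\Omega\sum\omega_k\Big(\frac12|\nabla u_k|^2+f_ku_k\Big)dx\qquad\mbox{subject to}\qquad u_1\ge u_2\ge\dots\ge u_N,$$
with given boundary data. The weights $\omega_k>0$ and the forces $f_1>\dots>f_N$ are constants. The free boundaries are the sets $\Gamma_k:=\partial\{u_k>u_{k+1}\}$.

The problem goes back to Chipot and Vergara-Caffarelli \cite{CV}. Savin and Yu \cite{SY1} proved that solutions are $C^{1,1}$ and that blow-ups are $2$-homogeneous solutions, called {\it cones}, and they classified the cones in the plane. For three membranes, they showed in \cite{SY2} that the free boundaries are $C^{1,\log}$ near a {\it regular intersection point}, that is, a point with blow-up ${\bf p}_0=\frac12(x_d^+)^2{\bf f}$ up to a rotation, and that this regularity is optimal. In \cite{SY3} they extended the $C^{1,\log}$ regularity to all $N$ when $d=2$. The main theorem of \cite{SY3} states that in the plane the blow-up ${\bf p}$ is always unique, and
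\begin{equation}\label{SY}
{\bf u}(x)={\bf p}(x)+O\big(|x|^2/|\log|x||\big).
\end{equation}

In this work we replace the bound \eqref{SY} by an asymptotic expansion. We identify the logarithmic term, we show that the error drops to a power when this term vanishes, and we construct solutions for which it does not vanish.

For equations with an analytic structure, slowly converging solutions were constructed by Adams and Simon \cite{AS}, and their leading term was determined by Choi and Hung \cite{CH}. Choi, Kim and Lee \cite{CKL} recently obtained a fast/slow alternative for the Alt--Phillips problem. Second blow-ups in the obstacle problem were studied by Figalli and Serra \cite{FS}. As in \cite{AS,CH}, we reduce the slow regime to a finite dimensional gradient flow. In our case there is no analytic Lyapunov--Schmidt reduction. The reduced energy is piecewise cubic, and it is produced by the thin layer between the free boundaries. At some cones the flow is moreover subject to one-sided constraints.

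We make the usual normalizations. By passing locally to a problem with fewer membranes and subtracting the average, we assume that
$$0\in\cap\,\Gamma_k,\qquad\sum\omega_ku_k=0,\qquad\sum\omega_kf_k=0.$$
Each coincidence set of a planar cone is a half-plane, the origin, or a union of one or two rays. In the last case we speak of {\it contact rays}. In Definition \ref{HKG} we associate to ${\bf p}$ three explicit objects: a Euclidean space $\cH$ of piecewise quadratic $2$-homogeneous functions, a polyhedral cone $\cK\subset\cH$, and a function $\cG:\cH\to\R$ which is homogeneous of degree $3$. The {\it reduced problem} is
\begin{equation}\label{red}
{\bf q}\in\cK,\qquad\big(\nabla\cG({\bf q})-(d+2){\bf q},\,Z-{\bf q}\big)\ge0\quad\mbox{for all }Z\in\cK.
\end{equation}
If there are no contact rays, then $\cK=\cH$ and \eqref{red} reads $\nabla\cG({\bf q})=(d+2){\bf q}$.

Our main result is the following.

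\begin{thm}\label{T1}
Assume that $d=2$ and let ${\bf p}$ be the blow-up of ${\bf u}$ at the origin. Then exactly one of the following holds.

a) ${\bf u}(x)={\bf p}(x)+O(|x|^{2+\alpha})$. Here $\alpha>0$ depends only on $N,{\bf f},\omega$, and we can take $\alpha=1$ if ${\bf p}$ has no contact rays.

b) There is a solution ${\bf q}\ne0$ of \eqref{red} such that
\begin{equation}\label{exp}
{\bf u}(x)={\bf p}(x)+\frac{{\bf q}(x)}{|\log|x||}+o\Big(\frac{|x|^2}{|\log|x||}\Big).
\end{equation}

Alternative b) is possible only if three membranes of ${\bf p}$ coincide on a half-plane.
\end{thm}

For cones without contact rays these necessary conditions are also sufficient. In particular, \eqref{SY} is optimal for every $N\ge3$ and all weights and forces.

\begin{thm}\label{T2}
Let ${\bf p}$ be a planar cone without contact rays. Then every solution ${\bf q}$ of \eqref{red} appears in \eqref{exp} for some solution ${\bf u}$ defined near the origin. A nonzero ${\bf q}$ exists if and only if three membranes of ${\bf p}$ coincide on a half-plane.
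\end{thm}

The expansion determines the shape of the free boundaries.

\begin{thm}\label{T3}
Assume that alternative b) holds. If the $k$th coincidence set of ${\bf p}$ is a half-plane, say with boundary $\{x_2=0\}$, then there are numbers $\gamma_k^\pm$, determined by ${\bf q}$, such that on $\Gamma_k$
$$x_2=(\gamma_k^\pm+o(1))\,\frac{|x_1|}{|\log|x_1||}\qquad\mbox{as $x\to0$ with $\pm x_1>0$.}$$
Moreover $\gamma_k^+\ne\gamma_{k+1}^+$ for some $k$, so the origin is isolated in $\cap\,\Gamma_k$. Consequently, for any solution in the plane, alternative a) holds at all but countably many free boundary points.
\end{thm}

For example, if $N=3$, $\omega_k=1$, ${\bf f}=(1,0,-1)$ and ${\bf p}={\bf p}_0$, then
$${\bf q}=\pm\frac\pi4\,x_1x_2^+\,(1,-2,1),$$
and the angle between $\Gamma_1$ and $\Gamma_2$ on $\partial B_r$ is asymptotic to $\pi/|\log r|$, see Remark \ref{N3}.

In higher dimensions we call a cone {\it connected} if it is one-dimensional and all its coincidence sets are half-spaces. It is {\it alternating} if, in addition, consecutive coincidence sets are opposite half-spaces.

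\begin{thm}\label{T4}
Let $d\ge2$. If ${\bf p}_0$ is a blow-up of ${\bf u}$ at the origin, then either ${\bf u}={\bf p}_0+O(|x|^3)$, or \eqref{exp} holds with ${\bf p}={\bf p}_0$ and a solution ${\bf q}\ne0$ of \eqref{red}. All solutions of \eqref{red} occur, and there are nonzero ones for every $N\ge3$.

If an alternating cone ${\bf p}$ is a blow-up, then ${\bf u}={\bf p}+O(|x|^3)$.
\end{thm}

The exponent $3$ is optimal, see Remark \ref{cubic}. We do not determine the best $\alpha$, or which ${\bf q}$ occur, at cones with contact rays. For $d\ge3$ we prove the alternative only at the cones of Theorem \ref{T4}.

The paper is organized as follows. Section 2 contains the notation, the results that we quote, and a convergence lemma. In Section 3 we solve the 1D problem explicitly and study the reduced energy. In Section 4 we analyze the restriction of a solution to a circle, and in Section 5 we use this to prove the alternative and Theorem \ref{T3}. In Section 6 we obtain the cubic rate and prove Theorem \ref{T2}. Section 7 contains the proof of Theorem \ref{T4}.

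\section{Notation and preliminaries}

In this section we rewrite the problem in terms of the gaps between the membranes, and recall the structure of the cones.

{\bf Notation.} We set $n=N-1$, $x=(x',x_d)$ and
$$w_k=u_k-u_{k+1},\qquad g_k=f_k-f_{k+1}>0,\qquad\lambda_k=\sum_{i\le k}\omega_i(f_i-\triangle u_i).$$
We identify ${\bf u},{\bf p},{\bf q}$ with their gap vectors $w,p,q$, which take values in $\R^n$. Let $A$ be the positive definite tridiagonal matrix given by
$$\xi\cdot A\xi=\sum_{i=1}^N\omega_i^{-1}(\xi_i-\xi_{i-1})^2,\qquad\xi_0=\xi_N=0.$$
The Euler--Lagrange equations become
\begin{equation}\label{EL}
\triangle w=g-A\lambda,\qquad w_k\ge0,\quad\lambda_k\ge0,\quad\lambda_kw_k=0.
\end{equation}
We write $\lambda^p$ for the multiplier of $p$, and
$$\langle a,b\rangle=a\cdot A^{-1}b,\quad|a|^2=\langle a,a\rangle,\qquad(X,Z)=\int_{\partial B_1}\langle X,Z\rangle,\quad\|X\|^2=(X,X).$$
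Thus $|w|^2=\sum\omega_iu_i^2$. The rescalings are
$$w^t(x)=e^{2t}w(e^{-t}x),\qquad\phi^t=w^t-p,$$
and a dot denotes $d/dt$. Unless stated otherwise, $c$ and $C$ depend only on $N,d,{\bf f},\omega$, and are called universal.

For $J\subset\{1,\dots,n\}$ let $A_J$ be the corresponding principal submatrix, and let $P_J$ be $A_J^{-1}$ extended by zero. Since the off-diagonal entries of $A$ are nonpositive, $P_J$ has nonnegative entries.

\medskip
{\bf Basic estimates.} By \cite{SY1} (see also \cite[Lemma 2.1]{SY3}), a solution in $B_1$ satisfies $|\lambda|\le C$ and $\|w\|_{C^{1,1}(B_{1/2})}\le C(1+\|w\|_{L^\infty})$. Since $\triangle w_k\ge g_k$ in $\{w_k>0\}$, we have the non-degeneracy
\begin{equation}\label{ND}
\sup_{B_r(x)}w_k\ge cr^2\qquad\mbox{if }x\in\overline{\{w_k>0\}}.
\end{equation}

\begin{lem}\label{sub}
Let $w$ be a solution.

a) If $v\in C^{1,1}$ solves \eqref{EL} with $g+F$ in place of $g$, then $\triangle|w-v|\ge-\sup|F|$.

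b) Let $V$ be the difference of two solutions, or $\partial_iw$, or $x\cdot\nabla w-2w$. For $D'\Subset D$,
$$\|V\|_{L^\infty(D')}+\|\nabla V\|_{L^2(D')}\le C(D',D)\|V\|_{L^2(D)}.$$
\end{lem}

\begin{proof}
If $\lambda^v$ is the multiplier of $v$, then
$$\langle w-v,\triangle(w-v)\rangle=w\cdot\lambda^v+v\cdot\lambda-\langle w-v,F\rangle\ge-|w-v||F|.$$
This gives a). For $F=0$ it also gives the Caccioppoli inequality, hence b) for differences. The other two functions are limits of difference quotients, since translations and quadratic rescalings preserve \eqref{EL}.
\end{proof}

{\bf Cones.} Given signs $\sigma\in\{\pm1\}^n$, let
$$J_\pm=\{k:\sigma_k=\mp1\},\qquad P_\pm=P_{J_\pm},\qquad T_\pm=\mathrm{Id}-AP_\pm,$$
and write $P(y)=P_\pm$, $T(y)=T_\pm$ for $\pm y>0$. Then $T_\pm A\xi=0$ if $\xi$ is supported in $J_\pm$, and $T_\pm a=a$ if $a$ vanishes on $J_\pm$. Also
\begin{equation}\label{Ty}
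(T(y)b)_k=((T_++T_-)b)_k\,\chi_{\{\sigma_ky>0\}}.
\end{equation}
The matrix $T_++T_-$ is invertible, since it is the product of the positive definite matrices $(\sigma_j\sigma_kA_{jk})$ and $P_++P_-$. Up to rotations, the connected cones are
\begin{equation}\label{conn}
p=\tfrac12x_d^2\,T(x_d)g,\qquad\lambda^p=P(x_d)g,\qquad\{p_k>0\}=\{\sigma_kx_d>0\}.
\end{equation}
The cone $p_0$ corresponds to $\sigma_k\equiv1$. Three membranes coincide on a half-space exactly when $\sigma_k=\sigma_{k+1}$ for some $k$.

The planar cones have the following structure (\cite{SY1}, \cite[Section 6]{SY3}). Call $k$ {\it thick} if $\{p_k=0\}$ is a half-plane, and {\it thin} otherwise. If $k$ is thin then $\lambda_k^p=0$. A maximal interval $I$ of thick indices is called a {\it block}. For each block, $p_I=(p_k)_{k\in I}$ has the form \eqref{conn} with the data $A_I,g_I$, in orthonormal coordinates which depend on $I$. When we work with a block, $x_1,x_2,\sigma,P,T$ refer to that block.

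\begin{lem}\label{thin}
If $k$ is thin, there is a homogeneous harmonic quadratic polynomial $Q_k$ with $g_k/4-p_k\le Q_k\le C$ on $\partial B_1$. On $\partial B_1$ the function $p_k$ has finitely many zeros, and it grows quadratically away from them.
\end{lem}

\begin{proof}
We have $\triangle p_k=g_k+\sum|A_{kj}|\lambda_j^p$, where the sum is over the thick indices $j=k\pm1$. Each $\lambda_j^p$ is the Laplacian of the nonnegative function $\frac12x_2^2\lambda_j^p$. Hence $p_k\ge\tilde Q$ for a homogeneous quadratic polynomial with $\triangle\tilde Q=g_k$ and bounded coefficients. We take $Q_k=g_k|x|^2/4-\tilde Q$. The last statement follows from $p_k''+4p_k\ge g_k$ on the circle.
\end{proof}

{\bf A convergence lemma.} Below, {\it definable} refers to the o-minimal structure $\R_{an,\exp}$ \cite{DM}. It contains the semialgebraic functions and, by \cite{CM}, their parametric integrals over a ball. We use the Kurdyka--{\L}ojasiewicz inequality of \cite{BDLS}: if $H$ is lower semicontinuous and definable, then for each bounded set and each level $H_\infty$ there is a concave increasing $C^1$ function $\varphi\ge0$ on an interval $(0,\rho)$ such that
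\begin{equation}\label{KL}
\varphi'(H-H_\infty)\dist(0,\partial H)\ge1
\end{equation}
at the points of that set where $0<H-H_\infty<\rho$.

\begin{lem}\label{conv}
Let $\cK$ be a closed convex polyhedral cone in a Euclidean space, and let $\cE\in C^2$ be definable. Let $Y(s)$, $s\ge s_0$, be bounded and locally Lipschitz, with $\dist(Y(s),\cK)=O(e^{-\kappa s})$ for some $\kappa>0$. Assume that for each $M$ there is $r\ge0$ with $\int_s^{s+1}r=O(e^{-\kappa s})$ such that, for a.e. $s$,
$$(Y'+\nabla\cE(Y),Z-Y)\ge-r(s)\qquad\mbox{for all }Z\in\cK,\ \|Z\|\le M.$$
Then $Y(s)$ converges to some $q\in\cK$, and $(\nabla\cE(q),Z-q)\ge0$ for all $Z\in\cK$.
\end{lem}

\begin{proof}
Constants may depend on all the data. Fix a small $a>0$. On $[ja,(j+1)a]$ let $V$ be the gradient flow of $\cE$ constrained to $\cK$ which starts from the projection of $Y(ja)$ onto $\cK$. It satisfies $(V'+\nabla\cE(V),Z-V)\ge0$ for $Z\in\cK$. Its right speed equals the distance from $-\nabla\cE(V)$ to the normal cone of $\cK$ at $V$, and $e^{-Cs}$ times this speed is nonincreasing \cite{B}. In particular $V$ is bounded uniformly in $j$.

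We test the inequality for $Y$ with $V$, and the one for $V$ with the projection of $Y$. Their sum gives
$$\frac d{ds}\|Y-V\|^2\le C\|Y-V\|^2+2r+Ce^{-\kappa s}.$$
Thus $\|Y-V\|\le Cz_j^2$, where $z_j=e^{-\kappa ja/4}$. Let $V_{j+1}$ be the final value of $V$, let $v_j^2=\int\|V'\|^2$, and set $d_j=v_j+z_j$. Then
$$\|V_{j+1}-V_j\|\le Cd_j,\qquad\cE(V_{j+1})\le\cE(V_j)-v_j^2+Cz_j^2.$$
We conclude as in \cite{ABS}. Let $H(V,z)=\cE(V)+Kz^2$ on $\cK\times\R$, and $H=+\infty$ elsewhere. For $K$ large, $H_j=H(V_j,z_j)$ satisfies
$$H_j-H_{j+1}\ge d_j^2/2,\qquad\dist(0,\partial H(V_{j+1},z_{j+1}))\le Cd_j.$$
Let $H_j\downarrow H_\infty$. By \eqref{KL} and concavity, for large $j$,
$$\varphi(H_{j+1}-H_\infty)-\varphi(H_{j+2}-H_\infty)\ge c\,d_{j+1}^2/d_j\ge c(2d_{j+1}-d_j).$$
Hence $\sum d_j<\infty$. So $V_j$ and $Y(s)$ converge to some $q$, and $0\in\partial H(q,0)$.
\end{proof}

\section{The 1D problem}

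In this section we fix $\sigma$, and express the global 1D solutions and the error function of \cite[Section 3]{SY3} through the projection onto an orthant. This gives the sign of the reduced energy, and a stability estimate under perturbations which are small only in $L^1$.

Let $\mathcal O=\{\xi\in\R^n:\sigma_k\xi_k\le0\mbox{ for all }k\}$ and
$$\Phi(\zeta)=\max_{\xi\in\mathcal O}\Big(\zeta\cdot\xi-\frac12\xi\cdot A\xi\Big).$$
The maximizer is $\Xi(\zeta)=\nabla\Phi(\zeta)$, and we set $\Psi(\zeta)=\zeta-A\Xi(\zeta)$. Both maps are Lipschitz, piecewise linear and positively homogeneous. The pair $(\xi,\psi)=(\Xi(\zeta),\Psi(\zeta))$ is characterized by
\begin{equation}\label{LCP}
\zeta=\psi+A\xi,\qquad\sigma_k\xi_k\le0\le\sigma_k\psi_k,\qquad\xi_k\psi_k=0.
\end{equation}

\begin{lem}\label{gam}
For $b\in\R^n$, the function $y\mapsto(\Xi_k+\Psi_k)(yg+b)$ has slope at least $c$. Its zero $\gamma_k(b)$ is Lipschitz, piecewise linear and positively homogeneous in $b$, and
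$$\Xi(yg+b)=P_{J(y,b)}(yg+b),\qquad J(y,b):=\{k:\sigma_k(y-\gamma_k(b))<0\}.$$
If all the $\gamma_k(b)$ are equal, then $b\in\R g$.
\end{lem}

\begin{proof}
If $J$ is the support of $\Xi(\zeta)$, then $\Xi(\zeta)=P_J\zeta$ by \eqref{LCP}. On an interval where $J$ is constant, the slope is $(P_Jg)_k\ge c$ for $k\in J$, and $g_k-(AP_Jg)_k\ge g_k$ for $k\notin J$. This gives the properties of $\gamma_k$. By \eqref{LCP}, $k\in J$ exactly when $\sigma_k(\Xi_k+\Psi_k)<0$. If all $\gamma_k(b)$ equal $y$, then $\Xi$ and $\Psi$ vanish at $yg+b$, hence $yg+b=0$.
\end{proof}

Notice that $J(y,b)=J_\pm$ when $\pm y>C|b|$. The function
$$h_k(y,b)=\int_{\gamma_k(b)}^y\Psi_k(sg+b)\,ds$$
solves \eqref{EL} in the variable $y$, with $\lambda=P_{J(y,b)}g$. The gradient of $h_k$ in $b$ is the integral of the $k$th row of $\mathrm{Id}-AP_{J(s,b)}$, which is Lipschitz in $(y,b)$ by Lemma \ref{gam}. Therefore
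\begin{equation}\label{h}
|D^2h|\le C,\qquad h(y,b)=\tfrac12y^2T(y)g+yT(y)b+O(|b|^2).
\end{equation}

\begin{defi}
With $\zeta=yg+b$, we define
\begin{align*}
e(b)&=\int_\R\big(\Xi(\zeta)-P(y)\zeta\big)dy,\\
G(b)&=\int_\R\Big(\Phi(\zeta)+\Phi(-\zeta)-\frac12\zeta\cdot(P_++P_-)\zeta\Big)dy.
\end{align*}
\end{defi}

Both integrands vanish for $|y|>C|b|$. The function $G$ is even, piecewise cubic, homogeneous of degree $3$, and invariant under translations by $\R g$. Moreover
$$\nabla G(b)=e(b)-e(-b),\qquad De(b)=\int_\R(P_{J(y,b)}-P(y))\,dy,$$
so $G\in C^{2,1}$.

For $\pm y$ large, the remainder in \eqref{h} is a constant $c_\pm(b)$ which vanishes on $J_\pm$. Integrating $\partial_yh=\zeta-A\Xi(\zeta)$ we find $c_+-c_-=-Ae(b)$. So $e(b)$ and $(c_-,c_+)$ determine each other. The pair $(c_-,c_+)$ is the error function of Savin and Yu. They prove in \cite[Lemma 4.3]{SY3}, for all weights and forces, that it takes the same value at $b$ and $-b$ only if $h(\cdot,b)$ is a translation of $p$. In our notation,
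\begin{equation}\label{crit}
\nabla G(b)=0\quad\Longleftrightarrow\quad b\in\R g.
\end{equation}

\begin{lem}\label{sign}
a) If $\sigma$ is constant, then $G>0$ outside $\R g$.

b) If $\sigma$ is alternating, then $G<0$ outside $\R g$.

c) If $\sigma_k=\sigma_{k+1}$ for some $k$, then $G$ takes positive values.
\end{lem}

\begin{proof}
By \eqref{crit}, it suffices to prove the weak inequalities in a) and b).

a) We may assume $\sigma\equiv1$, and we have $P_++P_-=A^{-1}$. Split $z=A^{-1}\zeta$ into positive and negative parts, $z=z^+-z^-$. The competitors $-z^-$ for $\Phi(\zeta)$ and $-z^+$ for $\Phi(-\zeta)$ give
$$\Phi(\zeta)+\Phi(-\zeta)\ge\tfrac12z\cdot Az-z^+\cdot Az^-\ge\tfrac12\zeta\cdot A^{-1}\zeta.$$

b) The matrices $A_{J_\pm}$ are diagonal, and $\xi\cdot A\xi\ge\sum A_{kk}\xi_k^2$ on $\mathcal O$. Hence
$$\Phi(\zeta)+\Phi(-\zeta)\le\sum\frac{\zeta_k^2}{2A_{kk}}=\tfrac12\zeta\cdot(P_++P_-)\zeta.$$

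c) We keep $g$ fixed, replace $\omega_{k+1}^{-1}$ by a parameter $s\ge0$, and write $A^s,G^s$ accordingly. Then $\xi\cdot A^s\xi=\xi\cdot A^0\xi+s(\xi_k-\xi_{k+1})^2$. The matrix $A^0$ is positive definite and does not couple the indices $j\le k$ with the indices $j>k$.

Take $b_j=-g_j$ for $j\le k$ and $b_j=0$ for $j>k$, so that $G^0(b)=0$. At $s=0$, the components $k$ and $k+1$ of $(P_++P_-)\zeta$ are $a_1=c_1(y-1)$ and $a_2=c_2y$, with $c_1,c_2>0$. The same components of $\Xi(\zeta)$ and $\Xi(-\zeta)$ are $(a_1^-,a_2^-)$ and $(a_1^+,a_2^+)$, up to sign and order. We differentiate the maxima in $s$ and obtain
\begin{align*}
\frac d{ds}\Big|_{s=0}G^s(b)&=-\frac12\int_\R\Big((a_1^+-a_2^+)^2+(a_1^--a_2^-)^2-(a_1-a_2)^2\Big)dy\\
&=-\int_0^1a_1a_2\,dy>0.
\end{align*}
So the maximum of $G^s$ on the unit sphere of a fixed complement of $\R g$ is positive for small $s>0$. It is continuous in $s$. It cannot vanish for any $s>0$, since a maximum point would then be a critical point of $G^s$, contrary to \eqref{crit}. Hence it is positive for all $s>0$.
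\end{proof}

\begin{defi}\label{HKG}
Let $p$ be a planar cone. The space $\cH$ consists of the functions $X:\R^2\to\R^n$ such that $(A^{-1}X)_k$ is a homogeneous harmonic quadratic polynomial for each thin $k$, and
$$X_I=x_1x_2\,T(x_2)b_I\quad\mbox{for some }b_I\in\R^I,\qquad\mbox{for each block }I.$$
With $G_I$ denoting the function $G$ of the block $I$, we set
$$\cK=\{X\in\cH:X_k\ge0\mbox{ on }\{p_k=0\}\mbox{ for all thin }k\},\qquad\cG(X)=\sum_IG_I(b_I).$$
For a connected cone \eqref{conn} in $\R^d$, $\cH=\cK$ consists of the functions $X=x_dT(x_d)Bx'$ with $B\in\R^{n\times(d-1)}$, and
$$\cG(X)=\frac12\int_{S^{d-2}}G(B\theta)\,d\theta=\frac{d+2}2\int_{|x'|<1}G(Bx')\,dx'.$$
Gradients on $\cH$ are taken with respect to $(\cdot,\cdot)$.
\end{defi}

The two definitions agree for connected planar cones. In both cases $\cG$ is $C^{2,1}$ and definable. Since principal submatrices of $A$ are invertible, the thick components of $X$ and the thin components of $A^{-1}X$ form a system of linear coordinates on $\R^n$. Thus the vectors $b_I$ and the polynomials can be chosen freely, and their size is comparable to $\|X\|$ with universal constants. By taking $Z=0$ and $Z=2q$ in \eqref{red} we get
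\begin{equation}\label{Euler}
3\cG(q)=(d+2)\|q\|^2.
\end{equation}

\begin{rem}\label{N3}
Let $d=2$, $N=3$, $\omega_k=1$, $g=(1,1)$ and $p=p_0$. Since $G$ is invariant along $g$, a solution of \eqref{red} has $\langle b,g\rangle=0$, that is $b=\pm\beta(1,-1)$ with $\beta\ge0$. For the plus sign we have $\gamma_1=-\beta/3$ and $\gamma_2=\beta$. On the three intervals determined by these points, $\Phi(yg+b)$ equals $y^2+\beta^2/3$, $(y-\beta)^2/4$ and $0$. This gives $G=4\beta^3/27$. As $\|q\|^2=\pi\beta^2/12$, \eqref{Euler} yields $\beta=0$ or $\beta=3\pi/4$. In the second case $\gamma_2-\gamma_1=\pi$.
\end{rem}

Next we prove the stability estimate.

\begin{lem}\label{1D}
Let $w\in W^{2,1}(-\ell,\ell)$ satisfy
$$w''=g-A\lambda+F,\qquad w_k\ge0,\quad\lambda_k\ge0,\quad\lambda_kw_k=0,$$
with $w_k=0$ near $-\sigma_k\ell$ and $w_k(\sigma_k\ell)>0$. Assume that $|b|\le c\ell$ and
$$\|F\|_{L^1}+\sum_\pm|w'(\pm\ell)-T_\pm(\pm\ell g+b)|\le\varrho.$$
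Then, with $s=\sigma_k(y-\gamma_k(b))$ and any $z\in\R^n$,
\begin{equation}\label{1Da}
|w'(y)-\Psi(yg+b)|\le C\varrho,
\end{equation}
\begin{equation}\label{1Db}
c\,[(s-C\varrho)^+]^2\le w_k(y)\le C(s^++\varrho)^2,
\end{equation}
\begin{equation}\label{1Dc}
\int_{-\ell}^\ell yT(y)z\cdot\lambda\,dy+w(0)\cdot(P_--P_+)z=-z\cdot e(b)+O\big(\varrho(|b|+\varrho)|z|\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\xi_k(y)=\int_{\sigma_k\ell}^y\lambda_k$, so that $\xi\in\mathcal O$. The function $\zeta=w'+A\xi$ satisfies $\zeta'=g+F$. At $\pm\ell$, the vector $\xi$ is supported in $J_\pm$, while $w$ and $w'$ vanish on $J_\pm$. Hence $T_\pm\zeta(\pm\ell)=w'(\pm\ell)$, which gives $|T_\pm(\zeta(0)-b)|\le C\varrho$. Since $T_++T_-$ is invertible,
$$|\zeta-(yg+b)|\le C\varrho.$$

Assume $\sigma_k=1$, the other case being symmetric, and let $y_k$ be the largest zero of $w_k$. In $\{w_k>0\}$ we have $w_k''\ge g_k-|F_k|$. Thus
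\begin{equation}\label{low}
\xi_k=0,\qquad w_k'\ge g_k(y-y_k)-C\varrho\qquad\mbox{on }[y_k,\ell].
\end{equation}
On every other component of $\{w_k>0\}$, $w_k'$ vanishes at both end points. So these components have total length at most $C\varrho$, and on them $|w_k'|\le C\varrho$ and $w_k\le C\varrho^2$.

Set $\psi_k=(w_k')^+\chi_{\{y>y_k\}}$ and $\hat\zeta=\psi+A\xi$. Then $\hat\zeta-\zeta=\psi-w'$ is bounded by $C\varrho$, and vanishes outside a set of measure $C\varrho$. By \eqref{LCP}, $\xi=\Xi(\hat\zeta)$ and $\psi=\Psi(\hat\zeta)$, and \eqref{1Da} follows. At $y_k$ both $\xi_k$ and $\psi_k$ vanish, so $|y_k-\gamma_k(b)|\le C\varrho$ by Lemma \ref{gam}. We obtain \eqref{1Db} by integrating \eqref{1Da} and \eqref{low} from $y_k$.

For \eqref{1Dc} we integrate by parts on each half interval. We use that $\lambda=\xi'$, that $T_\pm^\top\xi=\xi-P_\pm\zeta+P_\pm w'$, and that $T_\pm^\top\xi$ and $P_\pm w$ vanish at $\pm\ell$. The terms with $w(0)$ cancel, and the left hand side of \eqref{1Dc} equals
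$$-z\cdot\int_{-\ell}^\ell(\xi-P(y)\zeta)\,dy=-z\cdot\int_{-\ell}^\ell\big(\Xi(\hat\zeta)-P(y)\hat\zeta\big)dy+O(\varrho^2|z|).$$
The last integrand differs from that of $e(b)$ by at most $C\varrho$, and both vanish for $|y|>C(|b|+\varrho)$.
\end{proof}

\section{Approximation on circles}

In this section $d=2$ and $p$ is an arbitrary cone. We regard the restriction of $w^t$ to $\partial B_1$ as a solution of a perturbed 1D problem. With primes denoting derivatives in the angle $\theta$, equation \eqref{EL} gives, for a.e. $t$,
\begin{equation}\label{circ}
(w^t)''+4w^t=g-A\lambda+F,\qquad F:=4\dot w^t-\ddot w^t.
\end{equation}
Let $X=X(t)$ be the orthogonal projection of $\phi^t$ onto $\cH$, and set
$$\eta(t)=\|F\|,\qquad\eps(t)=\sup_{s\ge t-1}\|\phi^s\|_{L^\infty(\partial B_1)},$$
$$\cF(v)=\int_{\partial B_1}\Big(\frac12|v'|^2-2|v|^2+\langle g,v\rangle\Big).$$
We fix a time $t$ at which \eqref{circ} holds, and drop it from the notation.

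\begin{prop}\label{slice}
Let $\eps>0$ satisfy $\eps(t)\le\eps\le\eps_0(p)$, and set $\delta=\eta+\eps^{3/2}$. Then

a) $|\phi-X|\le C\delta$ on $\partial B_1$;

b) $\cF(w)-\cF(p)\le C\delta^2$;

c) $\dist(X,\cK)\le C(p)\,\delta$, and for all $Z\in\cK$ with $\|Z\|\le M\eps$,
$$(F+\nabla\cG(X),Z-X)\ge-C(p,M)\,\delta\,(\eta+\eps^2).$$
\end{prop}

\begin{proof}
By the $C^{1,1}$ estimate, $\eta\le C$.

{\it Step 1: Thin indices.} If $k$ is thin, then $S=(A^{-1}\phi)_k$ solves $S''+4S=-\lambda_k+(A^{-1}F)_k$. We test this equation with $Q_k$ from Lemma \ref{thin}. On $\{w_k=0\}$ we have $p_k\le C\eps$, hence $Q_k\ge g_k/8$. Therefore
\begin{equation}\label{mass}
\int_{\partial B_1}\lambda_k\le C\eta.
\end{equation}
It follows that $S$ is uniformly within $C\eta$ of a harmonic quadratic polynomial.

{\it Step 2: Blocks.} Fix a block $I$. By \eqref{mass},
$$w_I''+4w_I=g_I-A_I\lambda_I+\tilde F,\qquad\|\tilde F\|_{L^1}\le C\eta.$$
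Let $\ell=C_0\sqrt\eps$ with $C_0$ large. For $k\in I$ we have $w_k>0$ where $\sigma_kx_2\ge\ell/2$ and, by \eqref{ND}, $w_k=0$ where $\sigma_kx_2\le-\ell/2$. So on the two long arcs $\{\ell\le\pm\theta\le\pi-\ell\}$, the vector $\phi_I$ vanishes on $J_\pm$ and $\lambda_I-\lambda_I^p$ is supported in $J_\pm$. We apply $T_\pm$ to the equation and find
\begin{equation}\label{arc}
\phi_I''+4\phi_I=T_\pm\tilde F,\qquad\mbox{hence}\quad|\phi_I'|\le C(\eps+\eta)\quad\mbox{on the long arcs.}
\end{equation}

On the two short arcs we use the variables $y=\theta$ and $y=\pi-\theta$, with $|y|\le\ell$. There $\int|4w_I|\le C\eps^{3/2}$, and $\partial_yp_I=\Psi(yg_I)+O(\eps^{3/2})$. So Lemma \ref{1D} applies with $b=0$ and $\varrho=C(\eps+\eta)$, and \eqref{1Da} gives $|\phi_I'|\le C(\eps+\eta)$. Each $\phi_k$ vanishes at one end point, thus
$$|\phi_I|\le C\ell(\eps+\eta)\le C\delta\qquad\mbox{on the short arcs.}$$

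By \eqref{arc}, on the long arc where $\sigma_kx_2>0$ we have $\phi_k=\alpha_k\cos2\theta+\beta_k\sin2\theta+O(\eta)$ in $C^1$, with $|\beta_k|\le C(\eps+\eta)$. The value at an end point shows that $|\alpha_k|\le C\delta$. In view of \eqref{Ty} and Step 1, there is an element of $\cH$ which is within $C\delta$ of $\phi$ uniformly on $\partial B_1$, and whose $I$-components are within $C\delta$ of $\phi_I$ in $C^1$ on the long arcs, for every block $I$. This element differs from $X$ by $O(\delta)$. So $X$ has the same properties, and a) is proved.

The coefficient $b_I$ of $X$ satisfies $|b_I|\le C\eps$. The $C^1$ estimate at the end points now shows that
\begin{equation}\label{apply}
\begin{gathered}
\mbox{Lemma \ref{1D} applies to $w_I$ with $\varrho=C\delta$,}\\
\mbox{with $b=b_I$ near $\theta=0$, and with $b=-b_I$ near $\theta=\pi$.}
\end{gathered}
\end{equation}

{\it Step 3: The equation for $X$.} Let $Z\in\cH$ have coefficients $z_I$. The thin components of the measure $A^{-1}(Z''+4Z)$ vanish. On a block it equals
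$$A_I^{-1}(T_+-T_-)z_I\,(\delta_0-\delta_\pi)=(P_--P_+)z_I\,(\delta_0-\delta_\pi),$$
where $\delta_0,\delta_\pi$ are Dirac masses. Since $Z\cdot\lambda^p=0$, \eqref{circ} gives
$$(F,Z)=(\phi,Z''+4Z)+\int_{\partial B_1}Z\cdot\lambda.$$
By \eqref{Ty} and \eqref{1Db}, $Z_I\cdot\lambda_I$ is supported in the part $|y|\le C(\eps+\delta)$ of the short arcs. There $Z_I=\pm yT(y)z_I+O(|y|^3|z_I|)$, with the minus sign near $\theta=\pi$. By \eqref{apply} and \eqref{1Dc}, the main contribution of the block is $-z_I\cdot(e(b_I)-e(-b_I))=-z_I\cdot\nabla G_I(b_I)$, and
\begin{equation}\label{key}
(F+\nabla\cG(X),Z)=\sum_{k\ \mathrm{thin}}\int_{\partial B_1}Z_k\lambda_k+O\big(\delta(\eps+\delta)\|Z\|\big).
\end{equation}

{\it Step 4: Proof of b).} We expand $\cF$ at $p$ and use \eqref{circ}:
\begin{align*}
\cF(w)-\cF(p)&=-\frac12(\phi''+4\phi,\phi)+\int\lambda^p\cdot\phi\\
&=-\frac12(F,\phi)+\frac12\int(\lambda+\lambda^p)\cdot\phi.
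\end{align*}
By a), \eqref{mass}, \eqref{key} with $Z=X$, and $|\cG(X)|\le C\eps^3$, we have
$$(F,\phi)=\sum_{k\ \mathrm{thin}}\int\lambda_k\phi_k+O(\delta^2).$$
So the thin indices cancel. If $k$ is thick, then $\lambda_k\phi_k=-\lambda_kp_k\le0$, while \eqref{apply} and \eqref{1Db} give
$$\int\lambda_k^p\phi_k\le C\int_{\{\sigma_kx_2<0\}}w_k\le C(\eps^3+\delta^2).$$

{\it Step 5: Proof of c).} At a zero of $p_k$ we have $X_k\ge\phi_k-C\delta\ge-C\delta$. So $X$ satisfies the finitely many linear inequalities which define $\cK$ up to $C\delta$, and $\dist(X,\cK)\le C(p)\delta$.

Let $k$ be thin, and consider a point where $w_k=0$. There $X_k\le\phi_k+C\delta\le C\delta$. By Lemma \ref{thin}, this point is within $C(p)\sqrt\eps$ of a zero of $p_k$, so $Z_k\ge-C(p,M)\eps^{3/2}$. By \eqref{mass},
$$\int(Z_k-X_k)\lambda_k\ge-C(p,M)\,\eta\,\delta.$$
We conclude by applying \eqref{key} to $Z-X$.
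\end{proof}

\section{Weiss monotonicity and the reduced flow}

In this section we prove Theorem \ref{T1}, except for the value $\alpha=1$, and Theorem \ref{T3}. We keep the notation of Section 4. By \eqref{SY}, $\eps(t)=O(1/t)$.

We use the Weiss energy \cite{W,SY1} in the form
$$E(t)=\frac14\Big(\cF(w^t)-\cF(p)-\frac12\|\dot w^t\|^2\Big).$$
Since $\nabla w_k=0$ on $\{w_k=0\}$, we have $\lambda\cdot\dot w^t=0$. Multiplying \eqref{circ} by $\dot w^t$ gives $\dot E=-\|\dot w^t\|^2$. As $w^t\to p$ in $C^1$,
$$E(t)=\int_t^\infty\|\dot w^s\|^2ds.$$
We apply Lemma \ref{sub} b) to $\dot w^t=2w^t-x\cdot\nabla w^t$, and use that $|\phi^t|$ is subharmonic. This gives
\begin{equation}\label{Cac}
\|\dot w^t\|^2_{L^\infty(\partial B_1)}+\int_t^{t+1}\eta^2\le C\big(E(t-1)-E(t+2)\big),
\end{equation}
\begin{equation}\label{len}
\eps(t)\le C\int_{t-2}^\infty\|\dot w^s\|\,ds.
\end{equation}
By Proposition \ref{slice} b), $E(t+2)\le\int_t^{t+1}E\le C\int_t^{t+1}\eta^2+C\eps(t)^3$. Together with \eqref{Cac}, this shows that for large $t$
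\begin{equation}\label{epi}
E(t+3)\le\vartheta E(t)+C\eps(t)^3,\qquad\mbox{with $\vartheta<1$ universal.}
\end{equation}

\begin{lem}\label{fast}
If $t\,\eps(t)\to0$, then $\eps(t)=O(e^{-\alpha t})$ with $\alpha>0$ universal.
\end{lem}

\begin{proof}
Fix $\alpha$ with $\vartheta e^{6\alpha}<1$, and let $a_0$ be small and universal. Choose $t_0$ large, such that $E(t_0)\le a_0^3$ and $\eps(t)\le a_0/t$ for $t\ge t_0$. It suffices to show that if
\begin{equation}\label{boot}
\eps(t)\le a/t+a_0e^{-\alpha(t-t_0)}\qquad\mbox{for }t\ge t_0
\end{equation}
holds for some $a\in(0,a_0]$, then it holds for $a/2$.

We iterate \eqref{epi} and obtain
$$E(t)\le Ca^3t^{-3}+Ca_0^3e^{-2\alpha(t-t_0)}.$$
The second term is the larger one up to some time $t_*\ge t_0$, and the first is the larger one afterwards. We apply the Cauchy--Schwarz inequality in \eqref{len}, on unit intervals before $t_*$ and on dyadic intervals after $t_*$. For $t\ge t_0+2$ this gives
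$$\eps(t)\le Ca^{3/2}/t+Ca_0^{3/2}e^{-\alpha(t-t_0)},$$
which is the desired bound if $a_0$ is small. On $[t_0,t_0+2]$ it follows from $\eps\le a_0/t_0$.
\end{proof}

\begin{prop}\label{slow}
As $t\to\infty$, $t\phi^t$ converges uniformly on $\partial B_1$ to a solution $q$ of \eqref{red}.
\end{prop}

\begin{proof}
Here the constants may depend on $w$, and we use Proposition \ref{slice} with $\eps=C/t$. By \eqref{epi}, $E(t)\le Ct^{-3}$. Then \eqref{Cac} gives
\begin{equation}\label{rates}
\|\dot w^t\|_{L^\infty(\partial B_1)}\le Ct^{-3/2},\qquad\int_t^\infty\eta^2\le Ct^{-3}.
\end{equation}
Each unit interval contains a time at which $\delta\le Ct^{-3/2}$. Hence, for all large $t$,
$$\|\phi^t-X\|_{L^\infty(\partial B_1)}+\dist(X,\cK)+\|\dot X\|\le Ct^{-3/2}.$$
Let $\bar X=X-\dot X/4$, so that $4\dot{\bar X}$ is the projection of $F$ onto $\cH$. We replace $X$ by $\bar X$ in Proposition \ref{slice} c). For $Z\in\cK$ with $\|Z\|\le M/t$ we get
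$$(4\dot{\bar X}+\nabla\cG(\bar X),Z-\bar X)\ge-C(M)(\eta+t^{-3/2})(\eta+t^{-2}).$$
Now set $t=e^s$, $Y(s)=t\bar X(t)$ and $\cE(Y)=\frac14\cG(Y)-\frac12\|Y\|^2$. By homogeneity,
$$Y'+\nabla\cE(Y)=\frac{t^2}4\big(4\dot{\bar X}+\nabla\cG(\bar X)\big).$$
So the inequality of Lemma \ref{conv} holds with $r=C(M)t^3(\eta+t^{-3/2})(\eta+t^{-2})$. By \eqref{rates},
$$\int_s^{s+1}r\le Ct^2\int_t^{et}\big(\eta^2+t^{-3/2}\eta+t^{-7/2}\big)\le Ct^{-1/2}.$$
Also $Y$ is bounded and $\dist(Y,\cK)\le Ct^{-1/2}$. Lemma \ref{conv} with $\kappa=1/2$ gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $q$ be given by Proposition \ref{slow}. If $q=0$, then a) holds by Lemma \ref{fast}. If $q\ne0$, then b) holds, and by \eqref{Euler} some block has $G_I(b_I)>0$. By Lemma \ref{sign} b) this block is not alternating, so three membranes coincide on a half-plane. The value $\alpha=1$ is obtained in Corollary \ref{alpha1}.
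\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $k$ belong to the block $I$, let $b_I$ be the coefficient of $q$, and set $\gamma_k^\pm=\gamma_k(\pm b_I)$. We treat the side $x_1>0$. As in Step 2 of Proposition \ref{slice}, on $\partial B_{e^{-t}}$ the set $\Gamma_k$ lies well inside the short arcs.

By \eqref{rates}, for each large $t$ there is $t'\in[t,t+t^{-3/4}]$ with $\eta(t')\le Ct^{-9/8}$, and $|w^t-w^{t'}|\le Ct^{-9/4}$ on $\partial B_1$. At time $t'$ we use \eqref{apply} and \eqref{1Db}, with $\varrho=o(1/t)$ and $b=b_I/t+o(1/t)$. With $s=\sigma_k(\theta-\gamma_k^+/t)$ we obtain, uniformly on the short arc,
$$c(s^+)^2-o(t^{-2})\le w^t_k(\theta)\le C(s^+)^2+o(t^{-2}).$$
On $\Gamma_k$ the lower bound forces $s\le o(1/t)$. Suppose that $s\le-a/t$ at $x\in\Gamma_k$, with $a>0$ fixed. By the upper bound, $w_k=o(|x|^2t^{-2})$ in the ball of radius $a|x|/(2t)$ around $x$. This contradicts \eqref{ND} for large $t$. Hence $\theta=(\gamma_k^++o(1))/t$ on $\Gamma_k$.

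For a block with $G_I(b_I)>0$ we have $b_I\notin\R g_I$. By Lemma \ref{gam}, the numbers $\gamma_k^+$, $k\in I$, are not all equal, and neither are the $\gamma_k^-$. So the origin is isolated in $\cap\,\Gamma_k$.

At a general free boundary point $x_0$, the normalization consists in keeping a maximal string of membranes which meet at $x_0$, and merging those which coincide near $x_0$. There are finitely many such patterns. By what we proved, a point where b) holds is isolated among the points with the same pattern. So these points form a countable set.
\end{proof}

\section{The connected cones}

In this section $p$ is a connected cone \eqref{conn} in $\R^d$, $d\ge2$. We derive estimates for solutions which are only assumed to be close to $p$ at one scale. We use them to obtain the cubic rate and to construct slowly converging solutions.

For $m\ge1$ let $\cH_m$ be the space of functions $T(x_d)H$, where $H$ is an $\R^n$-valued harmonic polynomial which is homogeneous of degree $m$ and odd in $x_d$. These spaces are orthogonal on $\partial B_1$, and $\cH_2=\cH$. We decompose
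$$\phi^t=U(t)+X(t)+R(t)\quad\mbox{on }\partial B_1,\qquad U\in\cH_1,\quad X\in\cH,\quad R\perp\cH_1\oplus\cH.$$

\begin{lem}\label{lin}
Let $w$ be a solution in $B_1$, and assume that $\phi=w-p$ satisfies $\|\phi\|\le\eps\le\eps_0$. Then there is a harmonic function $H$ in $B_{1/2}$, odd in $x_d$, with $|H|\le C\eps$ and
\begin{equation}\label{H1}
\|\phi-T(x_d)H\|_{H^1(B_{1/2})}\le C\eps^{7/6}.
\end{equation}
If $Z=x_dT(x_d)z(x')\in\cH$, $s\in[1,3]$ and $r=e^{-s}$, then
\begin{equation}\label{Green}
-r^{d+2}(\dot X(s),Z)=\int_{|x'|<r}z\cdot e\big(\partial_dH(x',0)\big)dx'+O(\eps^{13/6}\|Z\|).
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla'p=0$, Lemma \ref{sub} gives $|\phi|+|\nabla'\phi|\le C\eps$ in $B_{7/8}$, and bounds the $L^2(B_{7/8})$ norms of $\nabla\phi$ and $\nabla\nabla'\phi$ by $C\eps$. Let $\ell=C_0\sqrt\eps$. By \eqref{ND}, $w$ and $p$ have the same coincidence sets in $B_{7/8}\cap\{|x_d|\ge\ell/2\}$. There $\lambda=P_\pm g=\lambda^p$. So $\phi$ is harmonic in this region, and its $H^2$ norm there is at most $C\eps$.

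For a.e. $x'$ with $|x'|<3/4$ we apply Lemma \ref{1D} in the variable $x_d$, with $F=-\triangle'\phi$ and $b=0$. By the trace theorem we can take $\varrho=\varrho_0(x')$ with $\|\varrho_0\|_{L^2}\le C\eps$. Then \eqref{1Da} gives $|\partial_d\phi|\le C\varrho_0$ and $|\phi|\le C\ell\varrho_0$ in the strip $\{|x_d|\le\ell\}$. In particular, the $H^1$ norm of $\phi$ in the strip is at most $C\eps^{5/4}$.

Say $\sigma_k=1$, and let $v(x)=\phi_k(x',x_d+\ell)$ for $x_d\ge0$. Let $\chi\in C_c^\infty(\{|x'|<3/4\})$ equal $1$ for $|x'|\le2/3$. The function $\chi v(\cdot,0)$ is bounded by $C\eps^{3/2}$ in $L^2$ and by $C\eps$ in $H^{3/2}$. By interpolation it is bounded by $C\eps^{7/6}$ in $H^1$. So its Poisson extension $v_0$ to the half-space satisfies
$$\|v_0\|_{H^1(B_1^+)}+\|\partial_dv_0(\cdot,0)\|_{L^2}\le C\eps^{7/6}.$$
Let $\tilde H_k$ be the odd reflection of $v-v_0$, which is harmonic in $B_{2/3}$. We argue symmetrically if $\sigma_k=-1$, and set $H=(T_++T_-)^{-1}\tilde H$. Translating $\tilde H_k$ by $\ell$ changes it by $O(\eps^{3/2})$ in $C^1(B_{1/2})$. So \eqref{H1} follows from \eqref{Ty}.

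For $|x'|<1/2$ we can now apply Lemma \ref{1D} again, with $b=\partial_dH(x',0)$ and $\|\varrho\|_{L^2}\le C\eps^{7/6}$. Green's identity in $B_r$ gives
$$-r^{d+2}(\dot X(s),Z)=-\int_{B_r}Z\cdot\lambda-\int_{|x'|<r}w(x',0)\cdot(P_--P_+)z\,dx'.$$
The function $Z\cdot\lambda$ is supported in the strip. By \eqref{1Db}, $\int|Z\cdot\lambda|dx_d\le C(\eps+\varrho)^2\|Z\|$. Replacing $B_r$ by the cylinder $\{|x'|<r,\ |x_d|<\ell\}$ affects only the points with $r-C\ell^2<|x'|<r$, so it costs at most $C(\eps^3+\eps^{7/3})\|Z\|$. We obtain \eqref{Green} by integrating \eqref{1Dc} in $x'$.
\end{proof}

\begin{cor}\label{dyn}
Assume $\eps:=\|\phi^t\|\le\eps_0$. Then $\|\phi^{t+s}\|\le C\eps$ for $s\in[0,3]$. For $1\le s\le s'\le3$,
\begin{equation}\label{UR}
\begin{split}
U(t+s')&=e^{s'-s}U(t+s)+O(\eps^{7/6}),\\
\|R(t+s')\|&\le e^{s-s'}\|R(t+s)\|+C\eps^{7/6}.
\end{split}
\end{equation}
At time $t+2$,
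\begin{equation}\label{ODE}
\|(d+2)\dot X+\nabla\cG(X)\|\le C\eps\big(\|U(t+1)\|+\|R(t+1)\|+\eps^{7/6}\big).
\end{equation}
\end{cor}

\begin{proof}
The first claim holds since $|\phi|$ is subharmonic. We apply Lemma \ref{lin} to $w^t$ and expand $T(x_d)H=\sum\psi_m$ with $\psi_m\in\cH_m$. By \eqref{H1} and the trace theorem,
$$\Big\|\phi^{t+s}-\sum e^{(2-m)s}\psi_m\Big\|\le C\eps^{7/6}\qquad\mbox{for }s\in[1,3].$$
This gives \eqref{UR}. Let $X(t+2)=x_dT(x_d)Bx'$. By interior estimates for $H$, in $\{|x'|\le e^{-2}\}$ the difference $\partial_dH(x',0)-Bx'$ is bounded by $C$ times the parenthesis in \eqref{ODE}. Now \eqref{ODE} follows from \eqref{Green}, since $|De(b)|\le C|b|$ and
$$\int_{|x'|<r}z\cdot e(Bx')=\frac12\int_{|x'|<r}z\cdot\nabla G(Bx')=\frac{r^{d+2}}{d+2}(\nabla\cG(X),Z).\qedhere$$
\end{proof}

We always iterate \eqref{UR} forward in time for $R$, and backward in time for $U$.

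\begin{lem}\label{cub}
a) If $t\|\phi^t\|\to0$, then $w=p+O(|x|^3)$.

b) If $\|t\phi^t-q\|\to0$ for some $q\in\cH$, then \eqref{exp} holds.
\end{lem}

\begin{proof}
a) By \eqref{ODE}, $\|\dot X(t+2)\|\le C\|\phi^t\|^2$. Fix $a_0$ small, and then $t_0$ large with $\|\phi^t\|\le a_0/t$ for $t\ge t_0$. Suppose that
$$\|\phi^t\|\le a/t+a_0e^{-(t-t_0)/2}\qquad\mbox{for }t\ge t_0,$$
with $a\le a_0$. We integrate $\dot X$ from infinity and iterate \eqref{UR}. For $t\ge t_0+2$ we get
$$\|\phi^t\|\le Ca^{7/6}/t+C(a_0^{7/6}+a_0/t_0)\,e^{-(t-t_0)/2}.$$
As in Lemma \ref{fast}, $a$ can be replaced by $a/2$. Hence $\|\phi^t\|=O(e^{-t/2})$.

If $\|\phi^t\|=O(e^{-\beta t})$ and $7\beta/6\ne1$, the same estimates give $\|\phi^t\|=O(e^{-t}+e^{-7\beta t/6})$. After finitely many steps $\|\phi^t\|=O(e^{-t})$. The pointwise bound follows since $|\phi|$ is subharmonic.

b) Let $q=x_dT(x_d)Bx'$ and $v=h(x_d,Bx'/t)$. By \eqref{h}, $v=p+q/t+O(t^{-2})$, and $v$ solves \eqref{EL} with an error $O(t^{-2})$. Lemma \ref{sub} a) gives $|w^t-v|=o(1/t)$ in $B_{1/2}$.
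\end{proof}

\begin{cor}\label{alpha1}
In Theorem \ref{T1} a) we can take $\alpha=1$ if there are no contact rays.
\end{cor}

\begin{proof}
For thin $k$ we have $w_k>0$ in a punctured neighborhood of the origin, so $\lambda_k=0$ there. Then $(A^{-1}(w-p))_k$ is harmonic and $o(|x|^2)$, hence $O(|x|^3)$. For each block, $w_I$ solves \eqref{EL} with the data $A_I,g_I$, and Lemma \ref{cub} a) applies.
\end{proof}

\begin{rem}\label{cubic}
The exponent $3$ cannot be improved for any connected cone. Take a sphere tangent to $\{x_d=0\}$ at the origin, and let $v$ be the radial solution of $\triangle v=1$ with $v=|\nabla v|=0$ on it. The function which equals $v\,T_\pm g$ on the two sides of the sphere solves \eqref{EL} near the origin, and its cubic term is not zero.
\end{rem}

\begin{prop}\label{exist}
If $q\in\cH$ and $\nabla\cG(q)=(d+2)q$, then there is a solution in $B_1$ which satisfies \eqref{exp}.
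\end{prop}

\begin{proof}
Constants may depend on $q$. Let $M=\mathrm{Id}-D^2\cG(q)/(d+2)$, and fix $\kappa\in(0,1/12)$ such that $M+\kappa$ is invertible. Let $\cH^+\subset\cH$ be the span of the eigenvectors of $M+\kappa$ with positive eigenvalue. Let $\Pi$ be the orthogonal projection onto $\mathcal V=\cH_1\oplus\cH^+$. We take $t_0$ large and write $\tau=t+t_0$.

For $z\in\mathcal V$ with $\|z\|\le1/t_0$, write $q/t_0+z=x_dT(x_d)(\beta+Bx')$. Let $w_z$ be the solution in $B_1$ with boundary data $h(x_d,\beta+Bx')$. By Lemma \ref{sub} a) and \eqref{h}, $w_z$ depends continuously on $z$, and
\begin{equation}\label{init}
w_z=p+q/t_0+z+O(t_0^{-2})\qquad\mbox{in }\overline B_1.
\end{equation}
Set $D_z(t)=w_z^t-p-q/\tau$ and
$$\mathcal U=\{(z,t_1):\|D_z(t)\|<\tau^{-1-\kappa}\mbox{ for all }t\in[0,t_1]\}.$$
By \eqref{init}, $\|z\|\le2t_0^{-1-\kappa}$ on $\mathcal U$. So $\mathcal U$ is relatively open in $\mathcal V\times[0,\infty)$.

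{\it Claim:} If $(z,t_1)\in\overline{\mathcal U}$ and $\Pi D_z(t_1)=0$, then $(z,t_1)\in\mathcal U$.

If $t_1\le3$, then \eqref{init} gives $z=O(t_0^{-2})$, and the claim follows. Let $t_1>3$. On $[0,t_1]$ we have $\|\phi^t\|\le C/\tau$. We iterate \eqref{UR}, using $U(t_1)=0$, and \eqref{init} for $t\le3$. This gives
$$\|U\|+\|R\|\le C\tau^{-7/6}\qquad\mbox{on }[0,t_1].$$
The function $V=\tau^\kappa(\tau X-q)$ satisfies $\|V\|\le1$. By \eqref{ODE} and the Taylor expansion of $\nabla\cG$ at $q$,
$$\tau\dot V=(M+\kappa)V+O(\tau^{-\kappa})\qquad\mbox{on }[2,t_1].$$
The component of $V$ in $\cH^+$ vanishes at $t_1$. By \eqref{init}, the complementary component is $O(t_0^{\kappa-1})$ at $t=2$, and $V$ varies by $O(t_0^{\kappa-1})$ on $[0,2]$. We integrate the first component backward and the second forward in the variable $\log\tau$, and obtain $\|V\|\le Ct_0^{-\kappa}$. Thus $\|D_z(t)\|\le Ct_0^{-\kappa}\tau^{-1-\kappa}$ on $[0,t_1]$, and the claim is proved.

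By the claim, the Brouwer degree at $0$ of the map $z\mapsto\Pi D_z(t_1)$ on the slice $\{z:(z,t_1)\in\mathcal U\}$ does not depend on $t_1$. For $t_1=0$ this map is $z+O(t_0^{-2})$, and the slice contains the ball of radius $\frac12t_0^{-1-\kappa}$. So the degree is $1$, and no slice is empty. Letting $t_1\to\infty$, we find by compactness some $z$ with $\|D_z(t)\|\le\tau^{-1-\kappa}$ for all $t\ge0$. We conclude by Lemma \ref{cub} b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Now $p$ is a planar cone without contact rays, so $\cK=\cH$. Let $\cH_I$ consist of the $Z\in\cH$ for which $A^{-1}Z$ is supported in the block $I$. For such $Z$ we have $\langle X,Z\rangle=X_I\cdot A_I^{-1}Z_I$. So $\cH$ is the orthogonal sum of the spaces $\cH_I$ and of the subspace where all thick components vanish. Therefore $q$ solves \eqref{red} exactly when $(A^{-1}q)_k=0$ for thin $k$ and each $q_I$ solves the reduced problem of $p_I$.

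Let $w_I$ be given by Proposition \ref{exist}, and complete $w$ by requiring $(A^{-1}w)_k=(A^{-1}p)_k$ for thin $k$. Then \eqref{exp} holds, and so $w_k\ge0$ near the origin for thin $k$. Thus $w$ solves \eqref{EL} there, with $\lambda_k=0$ for thin $k$.

If three membranes coincide on a half-plane, then by Lemma \ref{sign} c) the maximum of $\cG$ on the unit sphere of $\cH$ is positive. A suitable positive multiple of a maximum point solves \eqref{red}. The converse follows from \eqref{Euler} and Lemma \ref{sign} b).
\end{proof}

\section{Regular intersection points}

In this section we prove Theorem \ref{T4}. Let $p$ be either $p_0$ or an alternating cone in $\R^d$, and assume that $p$ is a blow-up of $w$ at the origin. Since \eqref{SY} is a planar result, we first derive its analogue from Corollary \ref{dyn}.

Let $p_\nu$ be the rotation of $p$ which depends on $x\cdot\nu$, and set $m(t)=\min_\nu\|w^t-p_\nu\|$. The tangent space to this family at $p$ is
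$$\mathcal R=\{(a\cdot x')\,x_dT(x_d)g:a\in\R^{d-1}\}\subset\cH.$$
Since $p\in C^{1,1}$,
\begin{equation}\label{dist}
\dist(\phi^t,\mathcal R)=m(t)+O(\|\phi^t\|^2).
\end{equation}
Let $X^\perp$ be the component of $X$ orthogonal to $\mathcal R$. The function $\cG$ is invariant under translations by $\mathcal R$. By Lemma \ref{sign} it has a constant sign, and
\begin{equation}\label{coer}
|\cG(X)|\ge c\|X^\perp\|^3,\qquad\|\nabla\cG(X)\|\ge c\|X^\perp\|^2.
\end{equation}

\begin{lem}\label{upper}
$\|w^t-p\|=O(1/t)$.
\end{lem}

\begin{proof}
{\it Step 1: $m(t)\to0$.} Consider a cone at a small distance $m$ from the family $\{p_\nu\}$, and rotate it so that $\|\phi\|=m$. Here $\phi^t$ does not depend on $t$. So \eqref{UR} gives $\|U\|+\|R\|\le Cm^{7/6}$, and then \eqref{ODE} and \eqref{coer} give $\|X^\perp\|^2\le Cm^{13/6}$. By \eqref{dist}, $m\le Cm^{13/12}$, hence $m=0$.

All blow-ups of $w$ are cones, $m(t)$ is continuous, and $\liminf m(t)=0$. If $m(t)$ did not tend to $0$, there would be blow-ups at every small positive distance from the family. We have just excluded this.

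{\it Step 2.} We claim that there are universal $K,L$ with the following property. If $\mu$ is small and $m\le\mu$ on $[t_0,\infty)$, then
$$m(t_0+L/\mu)\le\mu/2,\qquad\|w^t-w^{t_0}\|\le2K\mu\quad\mbox{for }t\in[t_0,t_0+L/\mu].$$

After a rescaling and a rotation, $t_0=0$ and $\|\phi^0\|\le\mu$. Let $t_1\le2L/\mu$ be maximal such that $\|\phi^t\|\le K\mu$ on $[0,t_1]$. For $K$ large, $t_1\ge3$. By \eqref{UR},
$$\|U\|+\|R\|\le C(K)\,\mu\,(e^{-t}+e^{t-t_1}+\mu^{1/6})\qquad\mbox{on }[0,t_1],$$
and then by \eqref{ODE},
\begin{equation}\label{err}
\int_2^{t_1}\|(d+2)\dot X+\nabla\cG(X)\|\,dt\le C(K,L)\,\mu^{7/6}.
\end{equation}
Since $\nabla\cG\perp\mathcal R$, the component of $X$ in $\mathcal R$ stays below $C\mu$ when $\mu$ is small, with $C$ independent of $K$ and $L$. By \eqref{dist}, the rest of $\phi^t$ has norm at most $2\mu$. For $K$ large we conclude that $t_1=2L/\mu$, and $\|X^\perp\|\le2\mu$ on $[0,t_1]$.

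Suppose that $\|X^\perp(L/\mu)\|\ge\mu/4$. Up to the error \eqref{err},
$$\frac d{dt}\|X^\perp\|=-\frac3{d+2}\,\frac{\cG(X)}{\|X^\perp\|}.$$
We move away from the time $L/\mu$, backward if $\cG\ge0$ and forward if $\cG\le0$. By \eqref{coer}, $\|X^\perp\|$ stays above $\mu/8$, and in time $L/(2\mu)$ it increases by at least $cL\mu-o(\mu)$. This is impossible for $L$ large. So $\|X^\perp(L/\mu)\|<\mu/4$. At that time $U$ and $R$ are $o(\mu)$, and the claim follows from \eqref{dist}.

The claim applies at all later starting times as well, so $m\le\mu/2$ on $[t_0+L/\mu,\infty)$. We iterate with $\mu_j=2^{-j}\mu$. On consecutive intervals of length $L/\mu_j$, the rescalings $w^t$ move by at most $2K\mu_j$. So $w^t$ converges at the rate $1/t$, and its limit is $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{upper} and \eqref{UR}, $\|U\|+\|R\|=O(t^{-7/6})$. Let $t=e^s$ and $Y(s)=tX(t)$. By \eqref{ODE},
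$$Y'=-\nabla\cE(Y)+O(e^{-s/6}),\qquad\cE(Y)=\frac{\cG(Y)}{d+2}-\frac12\|Y\|^2.$$
By Lemma \ref{conv} with $\cK=\cH$, we have $\|t\phi^t-q\|\to0$ for a solution $q$ of \eqref{red}. Lemma \ref{cub} gives the two alternatives, according to whether $q=0$ or not. If $p$ is alternating, then $\cG\le0$, and $q=0$ by \eqref{Euler}.

Every solution of \eqref{red} occurs by Proposition \ref{exist}. If $p=p_0$ and $N\ge3$, then $\cG$ has a positive maximum on the unit sphere of $\cH$, and a multiple of a maximum point is a nonzero solution of \eqref{red}.
\end{proof}

\end{document}
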